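\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}{Condition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Ent}{\mathrm{Ent}}

\title{A dimension-free log-Sobolev inequality on $\Z_+^d$\\ under a Bakry--\'Emery type matrix condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
Johnson extended Wu's log-Sobolev inequality from the Poisson distribution to all $c$-log-concave mass functions on $\Z_+$. On $\Z_+^d$, where $c$-log-concavity becomes positivity of a curvature matrix, he obtained a Poincar\'e inequality and left the entropy inequality open. We prove it in every dimension, with the sharp constant $1/c$, after correcting the integrand on those edges where the function drops by a factor of more than $e^2$. The correction costs at most a factor $1+e^{-2}$. It is not needed when the matrix is diagonally dominant, as it is for $d=1$, but a counterexample shows that it cannot be dropped in general for any $d\ge2$. We deduce entropy decay at rate $c$ and Poisson concentration. The same argument extends the recent inequality of Chen and Wang from ultra-log-concave to $\delta$-ultra-log-concave measures, for functions with a one-sided growth bound.
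\end{abstract}

\section{Introduction and main results}

The criterion of Bakry and \'Emery \cite{bakry} gives a log-Sobolev inequality for a density $e^{-U}$ on $\mathbb{R}^d$ whenever the Hessian of $U$ is bounded below by $c>0$ as a quadratic form. The constant does not depend on $d$, and the coordinates may interact strongly. On $\Z_+$ there is a satisfactory analogue, due to Caputo, Dai Pra and Posta \cite{caputo} and, in a sharp form, to Johnson \cite{johnson}. This paper treats $\Z_+^d$, using the discrete Hessian proposed in \cite[Section 9]{johnson}.

\begin{definition}
Let $V$ be a probability mass function which is positive on $\Z_+^d$ and zero elsewhere, and let $e_1,\dots,e_d$ be the unit vectors. For $c>0$ and $y\in\Z_+^d$, define the symmetric matrix
\begin{equation}\label{eq:E}
E^{(V,c)}_{ij}(y):=\frac{V(y-e_i)V(y-e_j)}{V(y)}-V(y-e_i-e_j)-c\,\II(i=j)\,V(y-e_i).
\end{equation}
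\end{definition}

\begin{condition}[$c$-log-concavity]\label{cond:clc}
The matrix $E^{(V,c)}(y)$ is positive semidefinite for every $y\in\Z_+^d$.
\end{condition}

For $d=1$ this says that $V(x)/V(x+1)-V(x-1)/V(x)\ge c$ for all $x$. Write
\[
\psi(r):=r\log r-r+1,\qquad \Delta_if(x):=f(x+e_i)-f(x).
\]
For a positive function $f$ with finite mean $m=\ep_Vf$, the entropy is
\[
\Ent_V(f):=\ep_V(f\log f)-m\log m=m\,\ep_V\psi(f/m).
\]
The main theorem of \cite{johnson} (Theorem 1.3 there) states that, for $d=1$, Condition \ref{cond:clc} implies
\begin{equation}\label{eq:wu}
\Ent_V(f)\le\frac1c\sum_{x\in\Z_+^d}\sum_{i=1}^dV(x)f(x)\,\psi\!\left(\frac{f(x+e_i)}{f(x)}\right).
\end{equation}
For Poisson $V$ this is Wu's inequality \cite{wu}. For $d\ge2$, Johnson showed that Condition \ref{cond:clc} gives a Poincar\'e inequality, but he obtained \eqref{eq:wu} only for product measures. The obstacle is that the semigroup argument pairs the matrix \eqref{eq:E} with two different vectors, the gradients of $f$ and of $\log f$, and this pairing has no sign. He asked for which $V$ on $\Z_+^d$ some form of his theorem survives.

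We show that Condition \ref{cond:clc} is sufficient, once $\psi$ is changed slightly near zero.

\begin{definition}
For $r>0$, let
\[
\psi_*(r):=\begin{cases} r\log r-r+1, & r\ge e^{-2},\\[2pt] 1+e^{-2}-4\sqrt r/e, & r\le e^{-2}.\end{cases}
\]
\end{definition}

A symmetric matrix $M$ is \emph{diagonally dominant} if $M_{jj}\ge\sum_{i\ne j}|M_{ij}|$ for all $j$. Our main result is the following.

\begin{theorem}[Dimension-free modified log-Sobolev inequality]\label{thm:lsi}
Let $d\ge1$ and let $V$ satisfy Condition \ref{cond:clc}. Every positive function $f$ with finite mean satisfies
\begin{equation}\label{eq:lsi}
\Ent_V(f)\le\frac1c\sum_{x\in\Z_+^d}\sum_{i=1}^dV(x)f(x)\,\psi_*\!\left(\frac{f(x+e_i)}{f(x)}\right).
\end{equation}
If all the matrices $E^{(V,c)}(y)$ are diagonally dominant, then $\psi_*$ may be replaced by $\psi$.
\end{theorem}

\begin{remark}\label{rem:compare}
The following comments relate Theorem \ref{thm:lsi} to the usual forms of the inequality. The bounds on $\psi_*$ are proved in Lemma \ref{lem:psi}.
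\begin{enumerate}
\item For $d=1$, and for products of $c$-log-concave mass functions, the matrices are diagonal. So the theorem contains \cite[Theorem 1.3]{johnson} and its tensorization.
\item Under Condition \ref{cond:clc} alone, \eqref{eq:wu} holds unchanged whenever $f(x+e_i)\ge e^{-2}f(x)$ for all $x$ and $i$. This covers every increasing $f$. Taking $f=1+\epsilon g$ with $g$ bounded and $\epsilon\to0$ recovers the $d$-dimensional Poincar\'e inequality of \cite{johnson}, with the same constant.
\item The constant $1/c$ is optimal. If $V$ is a product of Poisson distributions of mean $\lambda$, then $E^{(V,1/\lambda)}\equiv0$. For $f(x)=\prod_ir_i^{x_i}$ with all $r_i\ge e^{-2}$, both sides of \eqref{eq:lsi} equal $\lambda\,(\ep_Vf)\sum_i\psi(r_i)$.
\item Since $\psi_*\le(1+e^{-2})\psi$, inequality \eqref{eq:wu} holds for all $f$ and all $d$ if $1/c$ is replaced by $(1+e^{-2})/c<1.136/c$.
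\item Since $\psi_*(r)\le(r-1)\log r$, the standard modified log-Sobolev inequality holds with no loss in the constant:
\begin{equation}\label{eq:mlsi}
\Ent_V(f)\le\frac1c\sum_{x\in\Z_+^d}\sum_{i=1}^dV(x)\,\Delta_if(x)\,\Delta_i\log f(x).
\end{equation}
For $d=1$ this was proved in \cite{caputo}.
\end{enumerate}
\end{remark}

Our second result shows that some correction is unavoidable.

\begin{theorem}[Failure of the uncorrected inequality]\label{thm:counter}
For every $d\ge2$ there are $c>0$, a mass function $V$ satisfying Condition \ref{cond:clc}, and a positive $f$ with finite mean and entropy, for which \eqref{eq:wu} is false.
\end{theorem}

We now describe the closest earlier work. In one dimension, Chafa\"i and Joulin \cite{chafai} obtained related inequalities by intertwining. For ultra-log-concave $V$ on $\Z_+$, L\'opez-Rivera and Shenfeld \cite{lopez} lowered the constant in \eqref{eq:wu} to $-\log V(0)$. That value cannot be lowered further, as one sees by letting $f$ tend to the indicator of $\{0\}$.

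In higher dimensions, entropy inequalities for birth and death dynamics have been proved under Dobrushin-type smallness conditions \cite{daipra,erbar}, and under contractive couplings \cite{conforti,pedrotti,cms}. Like diagonal dominance, these hypotheses control interactions in an $\ell^1$ sense and not as a quadratic form. A quadratic form condition is used by Chen, Chen, Chen, Yin and Zhang \cite{cccyz} on $\{0,1\}^d$ and by Chen and Wang \cite{chenwang} on $\Z_+^d$. The latter paper defines $\delta$-ultra-log-concavity, and proves a Poincar\'e inequality for $\delta>0$ and a weighted form of \eqref{eq:wu} for $\delta=1$. A measure can satisfy Condition \ref{cond:clc} without being $\delta$-ultra-log-concave for any $\delta>0$ (Example \ref{ex:meanfield}). In the other direction, our method recovers the entropy inequality of \cite{chenwang} and gives a version of it for $0<\delta<1$ (Theorem \ref{thm:ulc}).

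Our proof uses the Euler--Lagrange equation of an extremal function in place of the semigroup. For diffusions, this approach to the Bakry--\'Emery criterion goes back to Rothaus \cite{rothaus}. Our treatment of the diagonally dominant case follows the idea of Caputo, M\"unch and Salez \cite{cms}, who bound the Lipschitz constant of the logarithm of an extremal function. The grouping of terms over lattice squares is that of the discrete Bochner identities in \cite{caputo,daipra,johnson}. The new step is to test the equation against a nonlinear function of the gradient, chosen so that \eqref{eq:E} appears as a quadratic form. What remains is controlled by a three-variable inequality, Lemma \ref{lem:square}.

Section \ref{sec:chain} states a general inequality on a finite box, and Section \ref{sec:examples} gives examples. The two theorems above are proved in Sections \ref{sec:proof} and \ref{sec:counter}. Sections \ref{sec:cons} and \ref{sec:ulc} contain the applications.

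\section{Birth and death Markov chains on a box}\label{sec:chain}

Theorem \ref{thm:lsi} will follow from a statement about finite chains. We allow general birth rates and supports, since both are needed in Section \ref{sec:ulc}.

Let $B_N=\{0,\dots,N\}^d$. In this section $V$ is a probability mass function whose support $\Omega\subseteq B_N$ is closed upwards: if $x\in\Omega$ and $x+e_i\in B_N$, then $x+e_i\in\Omega$. In particular $\Omega$ is connected. For $y\in\Omega$, let $I(y)=\{i:y-e_i\in\Omega\}$, and call $(y,i)$ an \emph{edge} if $i\in I(y)$. Note that $I(y-e_j)\subseteq I(y)$ for every edge $(y,j)$.

\begin{definition}
Fix $a(0),\dots,a(N-1)>0$ and set $a(N)=0$. The birth and death rates at $y\in\Omega$ in direction $i$ are
\[
a_i(y):=a(y_i),\qquad b_i(y):=\frac{V(y-e_i)\,a_i(y-e_i)}{V(y)},
\]
with $b_i(y)=0$ for $i\notin I(y)$. Given $\gamma\in\mathbb{R}$, define
\begin{equation}\label{eq:M}
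M_{ij}(y):=V(y)b_j(y)\bigl[b_i(y)-b_i(y-e_j)-\gamma\,\II(i=j)\bigr],\qquad i,j\in I(y).
\end{equation}
\end{definition}

Call $(x,i,j)$ a \emph{square} if $x\in\Omega$ and $x+e_i+e_j\in B_N$, where $i=j$ is allowed. Its weight $w_{ij}(x):=V(x)a_i(x)a_j(x+e_i)$ is symmetric in $i$ and $j$. From the definition of the death rates,
\begin{equation}\label{eq:w}
w_{ij}(x)=\begin{cases}V(y)b_j(y)b_i(y-e_j)&\text{for }y=x+e_i+e_j,\\ V(y)b_j(y)a_i(y)&\text{for }y=x+e_j.\end{cases}
\end{equation}
The first formula shows that $M(y)$ is symmetric.

\begin{condition}[Curvature $(\alpha,\gamma)$]\label{cond:ag}
We have $\alpha\ge0$ and $\alpha+\gamma>0$. The birth rates satisfy $a(n-1)-a(n)\ge\alpha$ for $1\le n\le N$, and $M(y)$ is positive semidefinite for all $y\in\Omega$.
\end{condition}

Let $J=\{r>0:\alpha r+\gamma>0\}$. This is an interval $(r_0,\infty)$ with $0\le r_0<1$, and $r_0=0$ if $\gamma\ge0$.

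\begin{definition}
Let $k$ be a convex $C^1$ function on $J$ with $k(1)=k'(1)=0$, and put $q(r):=rk'(r)-k(r)$. We call $k$ \emph{admissible} if
\begin{equation}\label{eq:adm}
(r-1)\bigl(\gamma k'(r)+\alpha q(r)-\log r\bigr)\ge0\qquad\text{for all }r\in J.
\end{equation}
\end{definition}

By convexity, $k'$ and $q$ are both nondecreasing, and both vanish at $1$.

\begin{theorem}\label{thm:box}
Assume Condition \ref{cond:ag}, and let $k$ be admissible. Suppose that either
\begin{enumerate}
\item[(a)] $t\mapsto k(t^2)$ is convex on $(\sqrt{r_0},\infty)$, or
\item[(b)] every $M(y)$ is diagonally dominant.
\end{enumerate}
Let $f$ be a positive function on $\Omega$ such that $\rho_i(y):=f(y)/f(y-e_i)$ lies in $J$ for every edge. Then
\begin{equation}\label{eq:box}
\Ent_V(f)\le K(f):=\sum_{\text{edges }(y,i)}V(y)b_i(y)\,f(y-e_i)\,k(\rho_i(y)).
\end{equation}
\end{theorem}

\section{The $c$-log-concavity condition}\label{sec:examples}

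Condition \ref{cond:clc} allows interactions of arbitrarily large total strength, as the next two examples show.

\begin{example}[Discrete Gaussians]\label{ex:gauss}
Let $V(x)\propto\exp(-\frac12x^TAx+h\sum_ix_i)$ on $\Z_+^d$, where $A$ is symmetric with nonnegative entries. Suppose that the matrix $(1-e^{-A_{ij}})$ has least eigenvalue $\kappa>0$. (A hypothesis of this kind was used for spectral gaps by Kondratiev, Kuna and Ohlerich \cite{kko}.) Then $V$ satisfies Condition \ref{cond:clc} with $c=\kappa e^{-h}$.

To see this, note that the rows of \eqref{eq:E} with $y_i=0$ vanish. For the other indices put
\[
b_i=V(y-e_i)/V(y)=\exp\bigl((Ay)_i-A_{ii}/2-h\bigr)\ge e^{-h}.
\]
On these indices, $E^{(V,c)}(y)/V(y)$ has entries $b_ib_j(1-e^{-A_{ij}})-c\,b_i\II(i=j)$, plus a nonnegative diagonal term where $y_i=1$. It therefore dominates the diagonal matrix with entries $\kappa b_i^2-cb_i\ge0$.
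\end{example}

\begin{example}\label{ex:meanfield}
In Example \ref{ex:gauss}, take $d\ge2$ and $A_{ij}=\beta+\epsilon\II(i=j)$, with $\beta>0$ and $0<\epsilon<\log2$. Then $\kappa=e^{-\beta}(1-e^{-\epsilon})$ does not depend on $d$. Diagonal dominance fails at $y=(1,\dots,1)$, for every $c>0$, once $(d-1)(1-e^{-\beta})\ge1$.

For large $h$, this measure is not $\delta$-ultra-log-concave for any $\delta>0$. Indeed, put $\ell=e^{h-(\beta+\epsilon)/2}$. The matrix \eqref{eq:ulc} below, at $x=0$, has the eigenvector $e_1-e_2$ with eigenvalue $\ell^2e^{-\beta}(1-2e^{-\epsilon})+(1-\delta)\ell$. This is negative for all $\delta>0$ when $\ell$ is large.
\end{example}

We shall also use the following observation, which is \cite[Lemma 5.3]{johnson} when $d=1$. Nonnegativity of the diagonal of \eqref{eq:E} gives $V(y-e_i)/V(y)\ge cy_i$, by induction on $y_i$. Summing against $V$ shows that each coordinate has mean at most $1/c$.

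\section{Proof of the log-Sobolev inequality, Theorem \ref{thm:lsi}}\label{sec:proof}

We first prove the finite version. Two elementary lemmas are postponed to the end of the section.

\begin{proof}[Proof of Theorem \ref{thm:box}]
\emph{Step 1: an extremal function exists.} Let
\[
k_1(r)=\zeta^2+\frac2\zeta-3,\qquad\text{where }\zeta=\frac{r-r_0}{1-r_0}.
\]
This function is strictly convex on $J$, and $k_1(1)=k_1'(1)=0$. The function $k_1(t^2)$ is convex, because $(t^2-r_0)^2$ and $1/(t^2-r_0)$ are convex for $t>\sqrt{r_0}$. With $q_1=rk_1'-k_1$, we have $(\gamma k_1'+\alpha q_1)'=(\gamma+\alpha r)k_1''>0$ on $J$. Hence $k+\epsilon k_1$ satisfies the hypotheses of the theorem for every $\epsilon>0$. Since we can let $\epsilon\to0$ in \eqref{eq:box}, we may assume that $k$ is strictly convex and that
\begin{equation}\label{eq:coercive}
k(r)\to\infty\ \text{ as }r\downarrow r_0,\qquad k(r)/r\to\infty\ \text{ as }r\to\infty.
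\end{equation}

Fix $\eta\in(0,1)$. We minimize $K(f)-\eta\,\Ent_V(f)$ over positive $f$ with $\ep_Vf=1$ and all ratios $\rho_i(y)$ in $J$. On this set $f$ and $\Ent_V(f)$ are bounded. So some minimizing sequence converges to a function $f\ge0$ of mean $1$, and $K$ is bounded along it.

If $f$ had a zero, then some edge would have exactly one endpoint at which $f$ vanishes. By \eqref{eq:coercive}, the term of $K$ for that edge would tend to infinity. This is impossible, as all terms are nonnegative. Thus $f>0$, and \eqref{eq:coercive} then shows that no ratio tends to $r_0$. So $f$ is an interior minimizer.

We will show that $f$ is constant. The minimum is then $0$, and \eqref{eq:box} follows by homogeneity on letting $\eta\to1$.

\medskip\noindent\emph{Step 2: the Euler--Lagrange equation.} For an edge $(y,i)$, write
\[
u_i(y)=k'(\rho_i(y)),\qquad v_i(y)=q(\rho_i(y)).
\]
Throughout, terms multiplied by a zero rate are omitted. The function $(s,t)\mapsto s\,k(t/s)$ has partial derivatives $-q(t/s)$ and $k'(t/s)$. So there is a constant $C$ such that
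\begin{equation}\label{eq:EL}
\sum_{i}\bigl[b_i(y)u_i(y)-a_i(y)v_i(y+e_i)\bigr]=\eta\log f(y)+C\qquad\text{for all }y\in\Omega.
\end{equation}
Let $(y,j)$ be an edge, and subtract \eqref{eq:EL} at $y-e_j$ from \eqref{eq:EL} at $y$. Since $a_i(y-e_j)=a_i(y)$ for $i\ne j$, the result is
\begin{equation}\label{eq:QRD}
Q_j(y)+R_j(y)+D_j(y)=0,
\end{equation}
where
\begin{align*}
Q_j(y)&=\frac1{V(y)b_j(y)}\sum_{i\in I(y)}M_{ij}(y)u_i(y),\\
R_j(y)&=\sum_ib_i(y-e_j)\bigl[u_i(y)-u_i(y-e_j)\bigr]-\sum_ia_i(y)\bigl[v_i(y+e_i)-v_i(y+e_i-e_j)\bigr],\\
D_j(y)&=\gamma u_j(y)+\bigl[a_j(y-e_j)-a_j(y)\bigr]v_j(y)-\eta\log\rho_j(y).
\end{align*}
We have $a_j(y-e_j)-a_j(y)\ge\alpha$, and both $u_j(y)$ and $v_j(y)$ have the sign of $\rho_j(y)-1$. So \eqref{eq:adm} gives
\begin{equation}\label{eq:Dsign}
u_j(y)D_j(y)\ge(1-\eta)\,u_j(y)\log\rho_j(y)\ge0,
\end{equation}
and the last inequality is strict unless $\rho_j(y)=1$.

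\medskip\noindent\emph{Step 3: case (a).} Multiply \eqref{eq:QRD} by $V(y)b_j(y)f(y)u_j(y)$ and sum over all edges. The terms $Q_j$ contribute
\[
\sum_{y\in\Omega}f(y)\sum_{i,j\in I(y)}M_{ij}(y)u_i(y)u_j(y),
\]
which is nonnegative by Condition \ref{cond:ag}.

We collect the terms $R_j$ by squares. For a square $(x,i,j)$, put
\[
r_i=\frac{f(x+e_i)}{f(x)},\qquad r_j=\frac{f(x+e_j)}{f(x)},\qquad U=\frac{f(x)f(x+e_i+e_j)}{f(x+e_i)f(x+e_j)},
\]
so that $\rho_i(x+e_i+e_j)=r_iU$ and $\rho_j(x+e_i+e_j)=r_jU$. The terms of the first sum in $R_j(y)$ correspond bijectively to squares through $y=x+e_i+e_j$. By \eqref{eq:w}, each contributes
\[
w_{ij}(x)\,f(x)\,r_ir_jU\,k'(r_jU)\bigl[k'(r_iU)-k'(r_i)\bigr].
\]
The terms of the second sum correspond bijectively to squares through $y=x+e_j$. Each contributes
\[
-w_{ij}(x)\,f(x)\,r_j\,k'(r_j)\bigl[q(r_iU)-q(r_i)\bigr].
\]
The total is therefore $\sum_{(x,i,j)}w_{ij}(x)f(x)\,T(r_i,r_j;U)$, where
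\begin{equation}\label{eq:T}
T(r,s;U):=rsU\,k'(sU)\bigl[k'(rU)-k'(r)\bigr]-s\,k'(s)\bigl[q(rU)-q(r)\bigr].
\end{equation}
Since $w_{ij}(x)$ and $U$ are symmetric in $i$ and $j$, Lemma \ref{lem:square} shows that this total is nonnegative.

It follows that the contribution of the terms $D_j$ is at most zero. By \eqref{eq:Dsign}, every ratio $\rho_j(y)$ equals $1$, so $f$ is constant.

\medskip\noindent\emph{Step 4: case (b).} Suppose that $f$ is not constant, and choose an edge $(y,j)$ maximizing $|u_j(y)|$. Assume first that $u_j(y)>0$. Since $k'$ is strictly increasing, $\rho_j(y)$ is then the largest of all the ratios. For the indices $i$ occurring in the first and second sums of $R_j(y)$, respectively, this gives
\[
\frac{\rho_i(y)}{\rho_i(y-e_j)}=\frac{\rho_j(y)}{\rho_j(y-e_i)}\ge1,\qquad
\frac{\rho_i(y+e_i)}{\rho_i(y+e_i-e_j)}=\frac{\rho_j(y+e_i)}{\rho_j(y)}\le1.
\]
Hence $R_j(y)\ge0$. Diagonal dominance gives $Q_j(y)\ge0$, and \eqref{eq:Dsign} gives $D_j(y)>0$. This contradicts \eqref{eq:QRD}. If $u_j(y)<0$, then $\rho_j(y)$ is the smallest ratio, all these inequalities reverse, and we again have a contradiction.
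\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lsi}]
Let $V_N$ be $V$ conditioned on $B_N$. Take $a(n)=1$ for $n<N$, and $(\alpha,\gamma)=(0,c)$, so that $J=(0,\infty)$. The matrix \eqref{eq:M} for $V_N$ is $E^{(V,c)}(y)/V(B_N)$, restricted to the indices with $y_i>0$. So Condition \ref{cond:ag} holds.

By Lemma \ref{lem:psi}, the function $k=\psi_*/c$ is admissible and satisfies (a). The function $k=\psi/c$ is admissible because $\psi'=\log$, and we use it when (b) holds. In either case, with $m_N=\ep_{V_N}f$, Theorem \ref{thm:box} gives
\[
\sum_{x\in B_N}V(x)\,m_N\,\psi\!\left(\frac{f(x)}{m_N}\right)\le\sum_{x\in\Z_+^d}\sum_{i=1}^dV(x)f(x)\,k\!\left(\frac{f(x+e_i)}{f(x)}\right).
\]
As $m_N\to\ep_Vf$ and $\psi\ge0$, Fatou's lemma completes the proof.
\end{proof}

\begin{lemma}\label{lem:square}
Let $k$ be a $C^1$ function on an interval $J\subseteq(0,\infty)$. Suppose that $k(r)$ is convex in $r$ and that $k(t^2)$ is convex in $t>0$. If $r,s,rU,sU\in J$, then the function \eqref{eq:T} satisfies
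\[
T(r,s;U)+T(s,r;U)\ge0.
\]
\end{lemma}

\begin{proof}
Substituting $q(r)=rk'(r)-k(r)$ into \eqref{eq:T} gives
\begin{align*}
T(r,s;U)={}&rsU\bigl[k'(rU)-k'(r)\bigr]\bigl[k'(sU)-k'(s)\bigr]\\
&+s\,k'(s)\bigl[k(rU)-k(r)-k'(r)(rU-r)\bigr].
\end{align*}
By convexity of $k$, this is nonnegative if $k'(s)\ge0$. That proves the lemma when $k'(r)$ and $k'(s)$ are both nonnegative. By symmetry, we may now assume that $k'(s)<0$.

Put $z=\sqrt U$. For $t$ between $1$ and $z$, let
\[
F(t)=\sqrt r\,t\,k'(rt^2),\qquad G(t)=\sqrt s\,t\,k'(st^2).
\]
Since $\frac{d}{dt}k(rt^2)=2\sqrt rF(t)$, the second convexity assumption makes $F$ nondecreasing, and likewise $G$. So, whether $z\ge1$ or $z\le1$, the quantity $P_F:=\int_1^z(F(z)-F(t))\,dt$ satisfies
\begin{equation}\label{eq:P}
0\le P_F\le(z-1)\bigl(F(z)-F(1)\bigr),
\end{equation}
and the same holds with $G$ in place of $F$. Next,
\[
\frac{q(rU)-q(r)}{\sqrt r}=zF(z)-F(1)-2\int_1^zF(t)\,dt=(2-z)F(z)-F(1)+2P_F.
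\]
Therefore
\[
\frac{T(r,s;U)}{\sqrt{rs}}=G(z)\bigl[F(z)-zF(1)\bigr]-G(1)\bigl[(2-z)F(z)-F(1)+2P_F\bigr].
\]
Adding the same expression with $F$ and $G$ exchanged, we obtain
\begin{equation}\label{eq:sym}
\frac{T(r,s;U)+T(s,r;U)}{2\sqrt{rs}}=\bigl(F(z)-F(1)\bigr)\bigl(G(z)-G(1)\bigr)-G(1)P_F-F(1)P_G.
\end{equation}
Recall that $G(1)<0$. If $F(1)\le0$, all three terms on the right are nonnegative. If $F(1)>0$, we discard $-G(1)P_F\ge0$ and bound $P_G$ by \eqref{eq:P}. This shows that \eqref{eq:sym} is at least
\[
\bigl(G(z)-G(1)\bigr)\bigl(F(z)-zF(1)\bigr)=\sqrt r\,z\,\bigl(G(z)-G(1)\bigr)\bigl(k'(rz^2)-k'(r)\bigr),
\]
which is nonnegative because $G$ and $k'$ are both nondecreasing.
\end{proof}

\begin{lemma}\label{lem:psi}
The function $\psi_*$ is $C^1$ and convex, $\psi_*(t^2)$ is convex in $t>0$, and $(r-1)(\psi_*'(r)-\log r)\ge0$. Moreover,
\[
\psi(r)\le\psi_*(r)\le\min\bigl\{(1+e^{-2})\psi(r),\ (r-1)\log r\bigr\}.
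\]
\end{lemma}

\begin{proof}
Both branches are convex, and at $r=e^{-2}$ both have value $1-3e^{-2}$ and slope $-2$. The function $t\psi_*'(t^2)$ equals $-2/e$ for $t\le1/e$ and $2t\log t$ for $t\ge1/e$. It is thus nondecreasing, so $\psi_*(t^2)$ is convex. Since $2t\log t\ge-2/e$, we have $\psi_*'(r)\le\log r$ for $r\le e^{-2}$. This gives the sign condition and also $\psi\le\psi_*$.

For $r\ge e^{-2}$, the upper bounds follow from $\psi\ge0$ and $\log r\le r-1$. For $0\le t\le1/e$, the function $(1+e^{-2})\psi(t^2)-\psi_*(t^2)$ is concave, and it is nonnegative at both endpoints. Finally, for $r\le e^{-2}$ we have $(r-1)\log r\ge2(1-e^{-2})>1+e^{-2}\ge\psi_*(r)$.
\end{proof}

\begin{remark}
The threshold $e^{-2}$ arises because $\psi(t^2)$ is convex exactly for $t\ge1/e$. For $(\alpha,\gamma)=(0,c)$, the function $\psi_*/c$ is the smallest admissible $k$ satisfying (a). Indeed, $c\,tk'(t^2)$ must be nondecreasing and at most $2t\log t$ on $(0,1]$, so it is at most $-2/e$ on $(0,1/e]$.
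\end{remark}

\section{Proof of the counterexample, Theorem \ref{thm:counter}}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
It is enough to treat $d=2$. For larger $d$, add independent Poisson coordinates of mean $1/c$ on which $f$ does not depend. This preserves Condition \ref{cond:clc} and both sides of \eqref{eq:wu}.

Write $n=|y|=y_1+y_2$. Let $W(y)=\binom{n}{y_1}$ for $n\ge3$, let $W=0$ off $\Z_+^2$, and set
\begin{gather*}
W(0,0)=0.1,\qquad W(1,0)=0.6,\qquad W(0,1)=0.4,\\
W(2,0)=0.85,\qquad W(1,1)=2.2,\qquad W(0,2)=0.7.
\end{gather*}
For an integer $s\ge2$ and $\lambda>0$, define
\[
V(y)=\frac1{Z_\lambda}\,\frac{\lambda^nW(y)}{(n+s)!},\qquad c=\frac1\lambda.
\]
For fixed $s$ and $\lambda\to\infty$, the normalizing constant is $Z_\lambda=(2\lambda)^{-s}e^{2\lambda}+O(\lambda^2)$.

\medskip\noindent\emph{Step 1: for large $s$, Condition \ref{cond:clc} holds for all $\lambda$.} Abbreviate $W=W(y)$, $W_i=W(y-e_i)$ and $W_{ij}=W(y-e_i-e_j)$, and let $H_{ij}=W_iW_j-WW_{ij}$. Then
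\begin{equation}\label{eq:bracket}
E^{(V,c)}_{ij}(y)=\frac{\lambda^{n-2}}{Z_\lambda\,(n+s-1)!}\left[(n+s)\frac{H_{ij}}W+W_{ij}-\II(i=j)W_i\right].
\end{equation}
For $n\ge5$ only binomial coefficients occur, so that
\[
\frac{W_i}W=\frac{y_i}n,\qquad\frac{W_{ij}}W=\frac{y_i\,(y_j-\II(i=j))}{n(n-1)}.
\]
The bracket in \eqref{eq:bracket} is then the positive semidefinite matrix
\[
\frac{s\,W\,y_1y_2}{n^2(n-1)}\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
There remain finitely many $y$, those with $n\le4$. Rows and columns with $y_i=0$ vanish. So it suffices to check that $H$ is strictly positive definite on the other indices, and then to take $s$ large.

At $y=(n,0)$ with $n=1,2,3,4$, the entry $H_{11}$ equals $0.01$, $0.275$, $0.1225$, $0.15$. At $y=(0,n)$, the entry $H_{22}$ equals $0.01$, $0.09$, $0.09$, $0.3$. Off the axes the exact values are
\[
\begin{array}{c|cccccc}
y&(1,1)&(2,1)&(1,2)&(3,1)&(2,2)&(1,3)\\\hline
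H_{11}&0.16&3.64&0.49&0.2&4.8&1\\
H_{12}&0.02&0.07&0.34&-0.4&-4.2&0.2\\
H_{22}&0.36&0.7225&3.04&1&3.9&0.2\\
\det H&0.0572&2.625&1.374&0.04&1.08&0.16
\end{array}
\]
All these matrices are positive definite. We now fix a sufficiently large $s$.

\medskip\noindent\emph{Step 2: the test function.} The quantities
\[
\beta_i(y):=\lambda\frac{V(y-e_i)}{V(y)}=(n+s)\frac{W_i}W,\qquad S(y):=\beta_1(y)+\beta_2(y)-n-s
\]
do not depend on $\lambda$. By Pascal's rule, $S(y)=0$ for $n\ge4$. On the other hand,
\[
S(2,1)=(s+3)\left(\frac{2.2+0.85}3-1\right)=\frac{s+3}{60}>0.
\]
So we can fix $\epsilon\in(0,1)$ such that the probability mass function
\[
p(y)=(1-\epsilon)\,\II(y=(2,1))+\epsilon\,2^{-|y|-2}
\]
satisfies $\ep_pS>0$. Take $f=p/V$, which has mean $1$.

All the sums below converge absolutely, since $p$ has geometric tails. As $\lambda\to\infty$,
\[
\Ent_V(f)=\sum_yp(y)\log\frac{p(y)}{V(y)}=2\lambda-\bigl(s+\ep_p|y|\bigr)\log\lambda+O(1).
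\]
Expanding $\psi$, we find that the right-hand side of \eqref{eq:wu} equals
\[
2\lambda+\sum_y\sum_{i:\,y_i>0}p(y)\beta_i(y)\left(\log\frac{p(y)\beta_i(y)}{\lambda\,p(y-e_i)}-1\right)=2\lambda-\ep_p(\beta_1+\beta_2)\log\lambda+O(1).
\]
The entropy exceeds this by $(\ep_pS)\log\lambda+O(1)$, which is positive for large $\lambda$.
\end{proof}

The violation is strict, so it persists if $c$ is decreased slightly. Hence \eqref{eq:wu} can fail even when each $E^{(V,c)}(y)$ is strictly positive definite on the indices with $y_i>0$.

\section{Consequences of Theorem \ref{thm:lsi}}\label{sec:cons}

The correction to $\psi$ has no effect on the constants in the following two applications.

\subsection{Concentration of measure}

We use Herbst's argument, as in \cite{bobkov,wu,johnson}. The case $d=\sigma=1$ recovers the bound of \cite[Proposition 8.1]{johnson}.

\begin{proposition}
Let $V$ satisfy Condition \ref{cond:clc}, and let $\sigma>0$. Suppose that $\Delta_ig(x)\le1$ for all $i$ and $x$, and that $\sum_i(\Delta_ig(x))^2\le\sigma^2$ for all $x$. Then, with $h(u)=(1+u)\log(1+u)-u$,
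\[
V\bigl(\{g\ge\ep_Vg+t\}\bigr)\le\exp\left(-\frac{\sigma^2}c\,h\!\left(\frac{ct}{\sigma^2}\right)\right)\qquad\text{for all }t\ge0.
\]
\end{proposition}

\begin{proof}
The function $\psi(e^u)/u^2=\int_0^1ve^{uv}\,dv$ increases with $u$, and equals $1/2$ at $u=0$. For $u\le-2$ we have $\psi_*(e^u)\le1+e^{-2}<u^2/2$. Hence, for $\tau>0$,
\[
\psi_*(e^u)\le u^2\,\psi(e^\tau)/\tau^2\qquad\text{for all }u\le\tau.
\]
For bounded $g$, Theorem \ref{thm:lsi} now gives
\[
\frac{d}{d\tau}\left(\frac{\log\ep_Ve^{\tau g}}\tau\right)=\frac{\Ent_V(e^{\tau g})}{\tau^2\,\ep_Ve^{\tau g}}\le\frac{\sigma^2}c\,\frac{\psi(e^\tau)}{\tau^2}.
\]
Integration yields $\log\ep_Ve^{\tau(g-\ep_Vg)}\le(\sigma^2/c)(e^\tau-\tau-1)$.

A general $g$ is Lipschitz, and so is integrable by the last paragraph of Section \ref{sec:examples}. Truncating its values preserves both hypotheses, so the bound extends to $g$ by Fatou's lemma. Finally, apply Markov's inequality with $\tau=\log(1+ct/\sigma^2)$.
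\end{proof}

\subsection{Decay of entropy}

Write $D(p\|V)=\sum_xp(x)\log(p(x)/V(x))$. Consider the chain of \cite[Section 9]{johnson}, which jumps from $x$ to $x+e_i$ at rate $1$, and to $x-e_i$ at rate $V(x-e_i)/V(x)$. Let $p_t$ be its law at time $t$.

\begin{proposition}
If $V$ satisfies Condition \ref{cond:clc}, then $D(p_t\|V)\le e^{-ct}D(p_0\|V)$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Let $p_t^N$ be the law of the chain restricted to $B_N$, started from $p_0$ conditioned on $B_N$. For $t>0$, put $f_t=p^N_t/V_N$. Theorem \ref{thm:box} with $k=\psi_*/c$, together with Lemma \ref{lem:psi}, gives
\[
\frac d{dt}D(p_t^N\|V_N)=-\sum_{x\in B_N}\ \sum_{i:\,x_i<N}V_N(x)\,\Delta_if_t(x)\,\Delta_i\log f_t(x)\le-c\,D(p_t^N\|V_N).
\]
So the claim holds on the box.

The full and restricted chains can be coupled to agree until the full chain leaves $B_N$. Births occur at total rate $d$, so $p_t^N\to p_t$ pointwise. Also $D(p_0^N\|V_N)\to D(p_0\|V)$. The result follows from the lower semicontinuity of relative entropy.
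\end{proof}

\section{Extension to $\delta$-ultra-log-concave measures}\label{sec:ulc}

Let $\mu$ be a probability mass function on $\Z_+^d$ whose support is closed downwards. For $x$ in the support, put $\ell_i(x)=(x_i+1)\mu(x+e_i)/\mu(x)$. Following Chen and Wang \cite{chenwang}, we call $\mu$ \emph{$\delta$-ultra-log-concave} if, for every such $x$, the matrix
\begin{equation}\label{eq:ulc}
\ell_j(x)\bigl[\ell_i(x)-\ell_i(x+e_j)+(1-\delta)\II(i=j)\bigr],
\end{equation}
indexed by the coordinates with $\ell_i(x)>0$, is positive semidefinite. (This is their matrix, multiplied on both sides by $\mathrm{diag}(\ell_i(x))$.)

Let $\psi_0=\psi$, and for $0<\theta<1$ define
\[
\psi_\theta(u):=u\log u+\frac{1-\theta u}\theta\log\frac{1-\theta u}{1-\theta},\qquad0<u<1/\theta.
\]

\begin{theorem}\label{thm:ulc}
Let $\mu$ be $\delta$-ultra-log-concave with $0<\delta\le1$, and put $\theta=1-\delta$. Let $f$ be positive with finite mean, and suppose that $\theta f(x+e_i)<f(x)$ whenever $\mu(x+e_i)>0$. Then
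\begin{equation}\label{eq:ulclsi}
\Ent_\mu(f)\le\sum_{x}\sum_{i=1}^d\mu(x)\,\ell_i(x)\,f(x)\,\psi_\theta\!\left(\frac{f(x+e_i)}{f(x)}\right).
\end{equation}
\end{theorem}

\begin{proof}
Condition $\mu$ on $B_N$, and reflect the box by $y=(N,\dots,N)-x$. The resulting mass function $V$ has support closed upwards. Take $a(n)=N-n$ and $(\alpha,\gamma)=(1,-\theta)$, so that $J=(\theta,\infty)$.

The death rates are $b_i(y)=\ell_i(x)\II(x_i<N)$. So $M(y)/V(y)$ is a principal submatrix of \eqref{eq:ulc}, plus nonnegative diagonal entries where $x_i=N-1$. Thus Condition \ref{cond:ag} holds.

Let $k(r)=r\,\psi_\theta(1/r)$. Then $k(1)=k'(1)=0$ and $k''(r)=1/(r(r-\theta))$. It follows that $q(r)-\theta k'(r)=\log r$, so $k$ is admissible. Hypothesis (a) of Theorem \ref{thm:box} amounts to $k'(r)+2rk''(r)\ge0$. This is clear for $r\ge1$. For $\theta<r<1$ it holds because
\[
-k'(r)=\int_r^1\frac{dt}{t(t-\theta)}\le\int_r^\infty\frac{dt}{(t-\theta)^2}=rk''(r).
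\]
The ratios $\rho_i(y)=f(x)/f(x+e_i)$ lie in $J$ by assumption. So \eqref{eq:box} gives \eqref{eq:ulclsi} on the box, and we let $N\to\infty$ as in the proof of Theorem \ref{thm:lsi}.
\end{proof}

For $\delta=1$ the growth restriction on $f$ is empty, and \eqref{eq:ulclsi} is the weighted Wu inequality of \cite{chenwang}, which was proved there by stochastic localization.

For $\delta<1$ the inequality is again sharp. The negative binomial distribution $\mu(x)\propto\binom{m+x-1}x\theta^x$ has $\ell(x)=\theta(x+m)$, so it is $(1-\theta)$-ultra-log-concave. For $f(x)\propto u^x$ with mean $1$ and $0<u<1/\theta$, both sides of \eqref{eq:ulclsi} equal $m\theta\,\psi_\theta(u)/(1-\theta u)$. This distribution is not $c$-log-concave for any $c>0$, as noted in \cite{johnson}.

Two quantitative questions are left open. Let $C_*$ be the least number such that \eqref{eq:wu}, with $C_*/c$ in place of $1/c$, follows from Condition \ref{cond:clc} in every dimension. Theorems \ref{thm:lsi} and \ref{thm:counter} show that
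\[
1<C_*\le1+e^{-2}.
\]
We do not know the value of $C_*$, nor whether the threshold $e^{-2}$ in Remark \ref{rem:compare}(2) can be lowered.

\end{document}
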